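\documentclass[10pt]{amsart}
\usepackage{amssymb,amsfonts,amsthm}
\usepackage[leqno]{amsmath}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\divg}{div}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\al}{{\alpha^*}}
\newcommand{\tal}{{\widetilde\alpha^*}}
\newcommand{\tPhi}{\widetilde\Phi}
\newcommand{\tphi}{\widetilde\phi}
\newcommand{\W}{\mathcal{W}}

\begin{document}
\title[Nonexistence of supersolutions via a gap estimate]{Nonexistence of positive supersolutions in exterior domains via a pointwise gap estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Liouville theorem of Armstrong and Sirakov for the inequality $-Q[u]\ge f(u,x)$ in exterior domains, under their general hypotheses on $Q$ and $f$. The proof applies one pointwise estimate along suitably chosen sequences. It needs no monotone quantities and no iteration over scales. For the $p$-Laplacian and for Isaacs operators the estimate follows from one explicit barrier, which replaces both the weak Harnack inequality and the quantitative strong maximum principle.
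\end{abstract}

\maketitle

\section{Introduction}

A classical question about a second-order elliptic operator $Q$ is how large a positive function $f=f(s,x)$ must be to prevent the inequality
\begin{equation}\label{princ}
-Q[u]\ge f(u,x)\quad\mbox{in }\ \R^n\setminus B_{r_0}
\end{equation}
from having a positive solution. The basic example is
\begin{equation}\label{model}
-\Delta u\ge f(u),
\end{equation}
with $n\ge3$ and $f:(0,\infty)\to(0,\infty)$ continuous. Here positive solutions are ruled out in every exterior domain as soon as
\begin{equation}\label{modelf}
\liminf_{s\searrow0}s^{-n/(n-2)}f(s)>0.
\end{equation}
This is a particular case of the main theorem of Armstrong and Sirakov \cite[Theorem 4.1]{AS}. That theorem allows $f$ to depend on $x$, includes the critical cases, and applies to every operator having, roughly,
\begin{enumerate}
\item[(H1)] a weak comparison principle;
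\item[(H2)] a pair of fundamental solutions $\Phi$, $\tPhi$;
\item[(H3)] a strong comparison principle which is quantitative in measure;
\item[(H4)] a very weak Harnack inequality;
\item[(H5)] a scaling law.
\end{enumerate}

\medskip

Our purpose is to give a simpler proof of this theorem in the same generality. The argument in \cite{AS} studies the minimum $m(r)$ of $u$ on dyadic annuli. After establishing monotonicity properties of such minima, it shows that $m(r)$ tends to $0$ or to $\infty$. In each of these cases it then derives a two-sided bound for $m(r)$ and contradicts it by an iteration over scales.

We work instead with two numbers,
\[
\liminf_{|x|\to\infty}\,u/\phi\qquad\mbox{and}\qquad\liminf_{|x|\to\infty}\,u/\tphi ,
\]
where $\phi$ is the positive decaying fundamental solution and $\tphi$ the positive growing one, each replaced by $1$ if it does not exist. By comparison, the first number is positive and the second is finite. Neither can be both positive and finite. If it were, $u$ would almost touch a multiple of $\phi$ or $\tphi$, while the right side of \eqref{princ} forces a definite gap between them. So the first number is $\infty$ and the second is $0$. We then touch $u$ from below by a multiple of $\min\{j\phi,\tphi\}$, with $j$ large. At the contact point the same gap exceeds $u$ itself, and the proof is finished.

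The gap estimate, called (G) below, follows in a few lines from (H3) and (H4), and these hypotheses are used nowhere else. For concrete operators, (G) is much easier to check than (H3) and (H4). Their verification in \cite{AS} relies on Krylov--Safonov theory for Isaacs operators, and on the weak Harnack inequality, $C^{1,\alpha}$ estimates and a strong comparison principle for the $p$-Laplacian. We obtain (G) for both classes from one explicit barrier. The reason is that comparison with a barrier only sees the set where $u$ lies below the barrier, so the measure of the set where $u$ is large is irrelevant.

\medskip

We turn to earlier work, referring to \cite{AS} for a fuller history. Power nonlinearities were treated by Gidas \cite{G}, Bidaut-V\'eron and Pohozaev \cite{BVP}, and Serrin and Zou \cite{SZ}, among others, and for fully nonlinear operators by Cutr\`\i\ and Leoni \cite{CL} and Armstrong and Sirakov \cite{AS0}. D'Ambrosio and Mitidieri \cite{dAM} worked under local conditions such as \eqref{modelf} in the whole space. The exposition \cite{AS1} follows the scheme of \cite{AS}, and avoids the Harnack inequality only under extra assumptions on $f$. Alarc\'on, Garc\'\i a-Meli\'an and Quaas \cite{AGQ} found a necessary and sufficient integral condition for \eqref{model}, and extended it to other rotationally invariant operators. Their results are sharper where they apply, but do not cover general Isaacs operators or the setting (H1)--(H5).

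Several of our ingredients have precedents. Lemma \ref{bounds} is a weak form of \cite[Lemmas 3.7 and 3.8]{AS}, and we reprove it with the same comparison functions. The use of (H3) on a sublevel set supplied by (H4) also comes from \cite{AS}. Touching a supersolution with a bump function is the method of \cite{CL}; for the $p$-Laplacian and its relatives see \cite{BD,DPQ}. Rescaling where $u/\Phi$ approaches an extreme value is familiar from the study of isolated singularities \cite{KV,ASS}, and our last choice of points is close in spirit to the doubling lemma of \cite{PQS}. What we add is the reduction of the whole theorem to (G), by means of the two lower limits and the functions $\min\{j\phi,\tphi\}$.

\medskip

Section \ref{simple} illustrates the argument on \eqref{model} and is not needed afterwards. Section \ref{prelim} contains the hypotheses on $Q$, the gap estimate and the comparison lemma. The theorem is stated and proved in Section \ref{liouville}. Throughout, $c$ and $C$ are positive constants whose values may vary, and which never depend on the index $j$ of a sequence.

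\section{The model inequality}\label{simple}

For the Laplacian, the gap estimate is the second derivative test.

\begin{lem}\label{parab}
Let $B$ be the closed ball with center $x$ and radius $r/2$. Suppose that $u\in C^2(B)$ satisfies \eqref{model}, that $w\le u$ is harmonic in $B$, and set $d:=u(x)-w(x)$. Then at some $y\in B$ we have
\[
u(y)\le w(y)+d\qquad\mbox{and}\qquad f(u(y))\le 8nd\,r^{-2}.
\]
\end{lem}
\begin{proof}
The function $u-w+4dr^{-2}|\cdot-x|^2$ equals $d$ at $x$ and is at least $d$ on $\partial B$. Let $y$ be an interior point where it attains its minimum. Its value there is at most $d$, and its Laplacian is nonnegative.
\end{proof}

\begin{thm}[\cite{AS}]
Let $n\ge3$, and let $f:(0,\infty)\to(0,\infty)$ be continuous and satisfy \eqref{modelf}. Then \eqref{model} has no positive $C^2$ solution in $E=\{|x|\ge R\}$, for any $R>0$.
\end{thm}
\begin{proof}
Let $u$ be such a solution and $\Phi=|x|^{2-n}$. Comparison with $c\Phi-\ep$ and with $t(1-R^{n-2}\Phi)$ gives $u\ge c\Phi$ and $\liminf_{|x|\to\infty}u<\infty$; see Lemma \ref{bounds}. Put $\ell:=\liminf_{|x|\to\infty}u/\Phi>0$, and note that $f(s)\ge cs^{n/(n-2)}$ for bounded $s$.

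Suppose $\ell<\infty$, and let $0<\ep<\ell/2$. Apply Lemma \ref{parab} with $w=(\ell-\ep)\Phi$ and $r=|x|$, at a distant point $x$ where $u\le(\ell+\ep)\Phi$. Then $d\le2\ep r^{2-n}$, and $u(y)$ is comparable to $r^{2-n}$, uniformly in $\ep$. Hence $cr^{-n}\le f(u(y))\le16n\ep r^{-n}$, which fails for small $\ep$.

Suppose $\ell=\infty$. We claim there are points $x_j$, with $r_j=|x_j|\to\infty$, such that $u(x_j)\le C$ and $u\ge cu(x_j)$ in $\overline B_{r_j/2}(x_j)$. If $\liminf u>0$, any sequence realizing this lower limit will do. Otherwise, let $x_j$ minimize $u/\min\{j\Phi,1\}$ over $E$. The minimum is attained because $\ell=\infty$, and it tends to $0$ as $j\to\infty$, so $u(x_j)\to0$ and the claim follows. Now Lemma \ref{parab} with $w=0$ gives $cu(x_j)^{n/(n-2)}\le 8nu(x_j)r_j^{-2}$. Thus $u(x_j)\le C\Phi(x_j)$, contrary to $\ell=\infty$.
\end{proof}

\section{Preliminaries}\label{prelim}

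\subsection{The hypotheses on the operator}
Let $n\ge2$. As in \cite{AS}, inequalities are understood in a sense suited to $Q$, and remain true when the domain is restricted or the right side of $-Q[u]\ge h$ is decreased. Since (H4) refers to pointwise values, we take supersolutions to be defined everywhere, lower semicontinuous, and finite almost everywhere. Write
\[
\xi_\alpha(x):=\sgn(\alpha)|x|^{-\alpha}\quad(\alpha\ne0),\qquad \xi_0(x):=-\log|x|.
\]
In the following list $\Omega\subset\subset\R^n\setminus\{0\}$ is a bounded domain and $K\subset\Omega$ is compact.

\begin{itemize}
\item[(H1)] If $-Q[w]\le0\le-Q[v]$ in $\Omega$ and $w\le v$ on $\partial\Omega$, then $w\le v$ in $\Omega$.
\item[(H2)] There are $\al,\tal>-1$ and solutions $\Phi,\tPhi$ of $Q[\,\cdot\,]=0$ in $\R^n\setminus\{0\}$ such that $\Phi$ behaves like $\xi_\al$ and $-\tPhi$ like $\xi_\tal$. This means that the ratio lies between two positive constants if the exponent is nonzero, and that the difference is bounded if it is zero.
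\end{itemize}
For $t\ge0$, let $\W_t$ consist of the zero function and the rescaled fundamental solutions
\[
t\,r^{\al}\Phi(r\,\cdot)\quad(\mbox{if }\al>0),\qquad t\,r^{\tal}\tPhi(r\,\cdot)\quad(\mbox{if }\tal<0),\qquad r>0.
\]
\begin{itemize}
\item[(H3)] Let $w\in\W_t$, and let $\omega\subset\Omega$ be compact with $|\omega|>0$. If $v\ge w$ and $-Q[v]\ge\chi_\omega$ in $\Omega$, then $v\ge w+c_0$ on $K$. Here $c_0>0$ is determined by $Q,K,\Omega,t$ and a lower bound for $|\omega|$.
\item[(H4)] For $0<\tau<1$ there is $\bar C=\bar C(\tau,Q,K,\Omega)>1$ such that, if $v>0$ and $-Q[v]\ge0$ in $\Omega$, then $|\{v\le\bar Cv(z)\}\cap K|\ge\tau|K|$ for all $z\in K$.
\item[(H5)] There is $p>1$ such that $Q[tv+b]=t^{p-1}Q[v]$ for $t\ge0$ and $b\in\R$, and such that $-Q[v]\ge h$ in $\Omega$ implies $-Q[v(r\,\cdot)]\ge r^ph(r\,\cdot)$ in $\Omega/r$.
\end{itemize}

\begin{remark}
In \cite{AS}, (H3) is printed for $w=0,\Phi,\tPhi$, with the ordering $v\ge w$ and the normalization of $\Phi,\tPhi$ left implicit. It is applied in \cite[Section 4.2]{AS} to $r$-dependent multiples of $\Phi(r\,\cdot)$ and $\tPhi(r\,\cdot)$, with a constant independent of $r$. Our formulation makes this use explicit, and we let the constant depend on the multiple $t$. When the fundamental solutions are exactly homogeneous, it also follows from the printed statement. Indeed, $r$ then plays no role, and $t$ is removed by passing to $\lambda^{-p'}v(\lambda\,\cdot)$, where $p'=p/(p-1)$ and $\lambda^{p'+\al}=t$ (respectively $\lambda^{p'+\tal}=t$).
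\end{remark}

\subsection{The gap estimate}
Set $A_r:=\{r/2<|x|<2r\}$ and $A:=A_1$. We need (H3) and (H4) only through the following property.

\begin{itemize}
\item[(G)] There are constants $N>1$ and $\kappa_t>0$, $t\ge0$, such that if $v>0$ in $A$, $|z|=1$, $v(z)<\infty$ and
\begin{equation}\label{gaphyp}
-Q[v]\ge\chi_{\{v\le Nv(z)\}}\quad\mbox{in }\ A,
\end{equation}
then
\[
(v-w)(z)-\inf_A\,(v-w)\ge\kappa_t\quad\mbox{for every }\ w\in\W_t.
\]
\end{itemize}
In particular, \eqref{gaphyp} implies $v(z)\ge\kappa_0$.

\begin{lem}\label{gapabs}
Hypotheses (H3)--(H5) imply (G).
\end{lem}
\begin{proof}
Let $K=\{2/3\le|x|\le3/2\}$ and $N=\bar C(\frac12,Q,K,A)$. By (H4), the compact set $\omega=\{v\le Nv(z)\}\cap K$ has measure at least $|K|/2$. Apply (H3) to the function $v-\inf_A(v-w)$, which lies above $w$ in $A$.
\end{proof}

Lemma \ref{gapabs} is all we need for the general theorem. In the rest of this subsection we show that (H3) and (H4) can be bypassed for the two classes of operators considered in \cite{AS}. Both satisfy (H5), and (H1) is the usual comparison principle \cite{HKM,CIL}.

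The first is the $p$-Laplacian $\Delta_pv=\divg(|Dv|^{p-2}Dv)$, $1<p<\infty$, with inequalities in the weak sense and $\Phi=-\tPhi=\xi_{(n-p)/(p-1)}$. A discontinuous weak supersolution is identified with its lower semicontinuous representative. This representative satisfies $v(z)=\operatorname{ess\,lim\,inf}_{x\to z}v(x)$ at every point, and is positive if $v>0$ almost everywhere \cite[Theorems 3.63 and 7.12]{HKM}.

The second consists of the Isaacs operators $Q[v]=F(D^2v)$, where $F$ is uniformly elliptic and positively homogeneous of degree one. Here $p=2$ and inequalities are in the viscosity sense. By \cite{ASS}, (H2) holds with continuous $\Phi$ and $\tPhi$, each exactly homogeneous when its exponent is nonzero.

These quoted facts do rest on regularity theory, but they serve only to give a meaning to $v(z)$, $\Phi$ and $\tPhi$.

\begin{prop}\label{gapconc}
The $p$-Laplacian and all Isaacs operators satisfy (G), with $N=2$.
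\end{prop}
\begin{proof}
By homogeneity $\W_t$ has at most three elements, so we may fix $w$. For $0<\rho\le1/4$ put
\[
B:=B_\rho(z),\qquad\zeta(x):=1-2\left(|x-z|/\rho\right)^{2p/(p-1)}\in C^2(\overline B).
\]
There is $\eta_0=\eta_0(Q,w,\rho)>0$ such that
\begin{equation}\label{barrier}
-Q[w+\eta\zeta]\le\tfrac12\quad\mbox{in }\ B,\qquad\mbox{for }\ 0<\eta\le\eta_0.
\end{equation}
For an Isaacs operator this holds because $F$ is Lipschitz. For the $p$-Laplacian and $w=0$, we have $-\Delta_p(\eta\zeta)=C\eta^{p-1}|x-z|^p$. For the $p$-Laplacian and $w\ne0$, the function $w$ is smooth with nonvanishing gradient on $\overline A$, so $\Delta_p(w+\eta\zeta)\to0$ as $\eta\to0$, uniformly in $x$ and $z$.

Let $m:=\inf_A(v-w)$ and $d:=(v-w)(z)-m$. We claim that
\begin{equation}\label{claim}
\osc_Bw\le\tfrac12v(z)\qquad\mbox{implies}\qquad d\ge\eta_0.
\end{equation}
This suffices. For $w=0$ and $\rho=1/4$ it gives $v(z)\ge d\ge\kappa_0:=\eta_0(Q,0,1/4)$. For any other $w$ we then choose $\rho$, independently of $z$ and $v$, so that $\osc_Bw\le\kappa_0/2$.

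If \eqref{claim} fails, pick $\eta$ with $d<\eta<\min\{\eta_0,d+\frac12v(z)\}$ and set $\psi:=w+m+\eta\zeta$. Then $\psi(z)>v(z)$, while $\psi<v$ near $\partial B$, where $\zeta<0$. Moreover
\[
\psi\le v(z)+(\eta-d)+\osc_Bw<2v(z)\quad\mbox{in }\ \overline B.
\]
So the right side of \eqref{gaphyp} equals $1$ wherever $v\le\max_{\overline B}\psi$, and the usual proofs of the comparison principle apply, as follows.

For the $p$-Laplacian, test \eqref{gaphyp} and \eqref{barrier} with $(\psi-v)^+$ to get
\[
0\le\int_B\left(|D\psi|^{p-2}D\psi-|Dv|^{p-2}Dv\right)\cdot D(\psi-v)^+\,dx\le-\frac12\int_B(\psi-v)^+\,dx.
\]
Thus $\psi\le v$ almost everywhere in $B$, and hence at $z$, a contradiction.

For an Isaacs operator, maximize $\psi(x)-v(y)-k|x-y|^2$ over $\overline B\times\overline B$. For large $k$ a maximum point $(x,y)$ lies in $B\times B$, and $v(y)<\psi(x)<2v(z)$. The theorem on sums \cite[Lemma 3.1 and Theorem 3.2]{CIL} provides matrices $X\le Y$ belonging to elements of the closed superjet of $\psi$ at $x$ and the closed subjet of $v$ at $y$, respectively. Then $1\le-F(Y)\le-F(X)\le\frac12$, again a contradiction.
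\end{proof}

\subsection{Comparison with the fundamental solutions}
Define
\[
\phi:=\begin{cases}\Phi&\mbox{if }\ \al>0,\\1&\mbox{if }\ \al\le0,\end{cases}
\qquad\qquad
\tphi:=\begin{cases}1&\mbox{if }\ \tal>0,\\ \tPhi&\mbox{if }\ \tal\le0.\end{cases}
\]
Fix $R>r_0$ so large that in $E:=\{|x|\ge R\}$ we have $\Phi<0$ if $\al\le0$, and each of $\phi,\tphi$ is positive and comparable to $1$, to a power of $|x|$, or to $\log|x|$. Then $\phi\le C\tphi$ in $E$, and for $W\in\{\phi,\tphi\}$,
\begin{equation}\label{doubling}
cW(x)\le W(y)\le CW(x)\qquad\mbox{if }\ |x|\ge2R,\ \ y\in A_{|x|}.
\end{equation}

\begin{lem}\label{bounds}
Assume (H1), (H2) and (H5). If $u>0$ and $-Q[u]\ge0$ in $\R^n\setminus B_{r_0}$, then
\[
u\ge c\phi\quad\mbox{in }\ E,\qquad\mbox{and}\qquad\liminf_{|x|\to\infty}\,u/\tphi<\infty.
\]
\end{lem}
\begin{proof}
By (H1), a solution of $Q[\,\cdot\,]=0$ which is below $u$ on $\partial B_R$ and near infinity is below $u$ in $E$. Let $c:=\inf_{\partial B_R}u/\phi>0$. Apply this to $c\Phi-\ep$ if $\al>0$, and to $c+\ep\Phi$ if $\al\le0$; each is negative near infinity. Letting $\ep\to0$ gives $u\ge c\phi$.

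The function $\tPhi-\sup_{\partial B_R}\tPhi$ is nonpositive on $\partial B_R$, at most $C\tphi$ in $E$, and positive near infinity. If $u/\tphi\to\infty$, then all its positive multiples lie below $u$ in $E$, which is impossible.
\end{proof}

\section{The Liouville theorem}\label{liouville}

\subsection{Statement of the result}
The hypotheses of \cite{AS} on $f$ are conveniently expressed through the quantity
\[
V(s,x):=|x|^ps^{1-p}f(s,x).
\]
They are as follows.
\begin{enumerate}
\item[(f1)] $f$ is positive and continuous on $(0,\infty)\times(\R^n\setminus B_{r_0})$.
\item[(f2)] $V(s,x)\to\infty$ as $|x|\to\infty$, locally uniformly in $s\in(0,\infty)$.
\item[(f3)] If $\al>0$, then for some $\mu>0$ the function
\[
h(k):=\liminf_{|x|\to\infty}\ \inf_{k\Phi(x)\le s\le\mu}V(s,x),\qquad k>0,
\]
takes values in $(0,\infty]$ and tends to $\infty$ as $k\to\infty$.
\item[(f4)] If $\tal\le0$, then for some $\mu>0$ the function
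\[
\widetilde h(k):=\liminf_{|x|\to\infty}\ \inf_{\mu\le s\le k\tPhi(x)}V(s,x),\qquad k>0,
\]
takes values in $(0,\infty]$ and tends to $\infty$ as $k\to0$.
\end{enumerate}

\begin{thm}\label{main}
Let $n\ge2$ and let $f$ satisfy (f1)--(f4). Suppose that $Q$ satisfies (H1)--(H5), or only (H1), (H2), (H5) and (G). Then \eqref{princ} has no positive solution.
\end{thm}

Under (H1)--(H5) this is \cite[Theorem 4.1]{AS}. By Lemma \ref{gapabs}, it is enough to prove it under the second set of hypotheses. We first combine (f2)--(f4) into one statement.

\begin{lem}\label{Vlem}
Suppose that $|y_j|\to\infty$ and $c\phi(y_j)\le s_j\le C\tphi(y_j)$. Then $\liminf_jV(s_j,y_j)>0$. If also $s_j/\phi(y_j)\to\infty$ and $s_j/\tphi(y_j)\to0$, then $V(s_j,y_j)\to\infty$.
\end{lem}
\begin{proof}
It suffices to consider subsequences along which $s_j\to s\in[0,\infty]$. If $0<s<\infty$, use (f2). If $s=0$, then $\phi\not\equiv1$, so $\al>0$, $\phi=\Phi$, and both assertions follow from (f3). If $s=\infty$, then $\tphi\not\equiv1$, so $\tal\le0$, $\tphi=\tPhi$, and both follow from (f4).
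\end{proof}

\subsection{Proof of Theorem \ref{main}}
Let $u$ be a positive solution of \eqref{princ}.

\medskip

\noindent\emph{Step 1: Rescaling.} Call a sequence $x_j\in E$ \emph{good} if $r_j:=|x_j|\to\infty$ and, for large $j$,
\[
u(x_j)\le C\tphi(x_j)\qquad\mbox{and}\qquad u\ge c\,u(x_j)\quad\mbox{in }\ A_{r_j}.
\]
For such a sequence set $z_j:=x_j/r_j$ and
\[
S_j:=\{y\in A_{r_j}:u(y)\le Nu(x_j)\},\qquad
\theta_j:=\Big(r_j^p\inf_{y\in S_j}f(u(y),y)\Big)^{1/(p-1)}.
\]
By (H5),
\begin{equation}\label{rescaled}
u(r_j\,\cdot)/a\ \mbox{ satisfies \eqref{gaphyp} with }z=z_j,\quad\mbox{whenever }\ 0<a\le\theta_j.
\end{equation}
On $S_j$, the functions $|y|$, $u$, $\phi$ and $\tphi$ are all comparable to their values at $x_j$. Hence $(\theta_j/u(x_j))^{p-1}\ge c\inf_{y\in S_j}V(u(y),y)$, and by Lemma \ref{bounds} we have $c\phi\le u\le C\tphi$ on $S_j$. Lemma \ref{Vlem}, applied to arbitrary $y_j\in S_j$ and $s_j=u(y_j)$, now gives
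\begin{equation}\label{low}
\theta_j\ge c\,u(x_j)\quad\mbox{for large }j,
\end{equation}
as well as
\begin{equation}\label{high}
\frac{\theta_j}{u(x_j)}\to\infty\qquad\mbox{if}\quad\frac{u(x_j)}{\phi(x_j)}\to\infty\quad\mbox{and}\quad\frac{u(x_j)}{\tphi(x_j)}\to0.
\end{equation}

\medskip

\noindent\emph{Step 2: For $W\in\{\phi,\tphi\}$, the number $\ell:=\liminf_{|x|\to\infty}u/W$ is $0$ or $\infty$.} Otherwise there are points $x_j$, with $r_j=|x_j|\to\infty$, and numbers $\ep_j\to0$ such that
\begin{equation}\label{touch}
u\ge(\ell-\ep_j)W\quad\mbox{in }\ A_{r_j},\qquad u(x_j)\le(\ell+\ep_j)W(x_j).
\end{equation}
This sequence is good, by \eqref{doubling} and $W\le C\tphi$. Let $g(r)$ be the size of $W$ on $\partial B_r$ given by (H2), that is, $1$, $\log r$, $r^{-\al}$ or $r^{-\tal}$. By \eqref{low}, there is $\delta>0$ such that $\theta_j\ge\delta g(r_j)$ for large $j$. Set
\[
v_j:=\frac{u(r_j\,\cdot)}{\delta g(r_j)},\qquad w_j:=\frac{\ell\,W(r_j\,\cdot)}{\delta g(r_j)}.
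\]
By \eqref{rescaled}, (G) applies to $v_j$ at $z_j$. But the $w_j$ are uniformly bounded in $A$, so \eqref{touch} yields
\[
(v_j-w_j)(z_j)-\inf_A\,(v_j-w_j)\to0.
\]
If $g$ is a nonzero power of $r$, then $w_j\in\W_{\ell/\delta}$, and this contradicts (G). If $g$ is $1$ or $\log r$, then $w_j$ converges uniformly in $A$ to the constant $\ell/\delta$, and this contradicts (G) with $w=0$.

\medskip

\noindent\emph{Step 3: Conclusion.} By Step 2 and Lemma \ref{bounds},
\[
\lim_{|x|\to\infty}u/\phi=\infty\qquad\mbox{and}\qquad\inf_E\,u/\tphi=0.
\]
Define
\[
T_j:=\min\{j\phi,\tphi\},\qquad\tau_j:=\inf_E\,u/T_j.
\]
Then $\tau_j>0$ because $u\ge c\phi$, and $\tau_j\to0$ because $T_j\to\tphi$ pointwise. Choose $x_j\in E$ with $u(x_j)\le2\tau_jT_j(x_j)$. We have $u(x_j)/\tphi(x_j)\le2\tau_j\to0$. Since $u\ge c\phi$, this forces $r_j=|x_j|\to\infty$, and therefore $u(x_j)/\phi(x_j)\to\infty$. The functions $T_j$ satisfy \eqref{doubling} with the same constants as $\phi$ and $\tphi$, so for large $j$,
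\[
u\ge\tau_jT_j\ge c\,\tau_jT_j(x_j)\ge\tfrac c2\,u(x_j)\quad\mbox{in }\ A_{r_j}.
\]
Thus the sequence is good, and \eqref{high} shows that $u(x_j)/\theta_j\to0$. On the other hand, \eqref{rescaled} with $a=\theta_j$ and (G) with $w=0$ give $u(x_j)/\theta_j\ge\kappa_0$. This contradiction proves the theorem. \qed

\end{document}
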